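\documentclass[pre,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\begin{document}

\title{Maximal width of the separatrix chaotic layer for a drive of arbitrary waveform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how wide a separatrix chaotic layer can be made by a periodic drive of a given small
amplitude $h$. Soskin and Mannella maximized the width over the frequency of a fixed waveform
and obtained values of order $h\ln(1/h)$ or $h$, depending on the type of the system. We
maximize over the frequency and the waveform together, the harmonics being confined to a fixed
band. For periods up to $T\lesssim\ln(1/h)$ we prove that the maximal width is of order
$hT^{3/2}$. Thus the absolute maximum in the same range of frequencies is of order
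$h\ln^{3/2}(1/h)$ for both types of systems. It is reached by a train of chirps. The upper bound
holds for every waveform. It carries an extra factor $\ln^2T$ in one case, namely for systems of
type I when the band extends to zero frequency. For longer periods the law $hT^{3/2}$ holds up to
logarithmic factors, until the width becomes of order one. The proofs apply to the original
Hamiltonian system. An application to the onset of global chaos is given.
\end{abstract}

\maketitle

\section{Introduction}

A weak periodic drive replaces the separatrix of a one-dimensional Hamiltonian system by a
separatrix chaotic layer (SCL). The width $\Delta E$ of the layer tells how deep in a potential
well a particle may start and still be brought to the top of the barrier. One therefore wants to
know how large $\Delta E$ can be for a given small amplitude $h$ of the drive. Earlier work falls
into four groups.

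{\bf 1. Heuristic estimates.}

\noindent The separatrix map and the resonance overlap criterion \cite{ZF,Chirikov,LL} give a
maximal width of order $h$, reached at a driving frequency $\omega_f\sim1$.

{\bf 2. Rigorous and adiabatic results.}

\noindent For a fixed frequency, the distance between the invariant curves that bound the layer
is of the order of the separatrix splitting \cite{Treschev,PT}; see also \cite{SV}. These
estimates do not follow the growth of the width with the period of the drive. In the adiabatic
limit, the width inside a well is again of order $h$ \cite{EE}.

{\bf 3. Resonance peaks.}

\noindent The function $\Delta E(\omega_f)$ has high peaks where the layer absorbs a nonlinear
resonance \cite{Shev98,Vech}. Soskin and Mannella \cite{SM}, building on \cite{SMY}, derived the
asymptotic form of the peaks at $\omega_f\sim1/\ln(1/h)$. They found
\begin{equation}
\Delta E_{\max}\propto h\ln(1/h)\quad\mbox{(type I)},\qquad
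\Delta E_{\max}\propto h\quad\mbox{(type II)}.\label{old}
\end{equation}
Type I means that the perturbation differs at adjacent saddles. The theory is reviewed in
\cite{review} and compared with the non-adiabatic one in \cite{Shev12}. These works are the
closest to ours.

{\bf 4. Role of the waveform.}

\noindent Each peak in (\ref{old}) is attributed to a single resonance, and the waveform is kept
fixed as $h\to0$. Other waveforms were considered for the adiabatic motion above the barriers of
a periodic potential \cite{Chacon}. We know of no estimate of the largest width that can be
obtained by choosing the waveform.

\vspace{0.2cm}

The present paper finds the order of this largest width. Let $W(h,T)$ be the supremum of
$\Delta E$ over all drives with amplitude at most $h$, period at most $T$ and harmonics in a fixed
band. We prove that
\begin{equation}
W(h,T)\asymp hT^{3/2}\qquad\mbox{for}\quad 1\ll T\lesssim\ln(1/h).\label{new}
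\end{equation}
For type I with a band reaching zero frequency, our upper bound has an extra factor $\ln^2T$. At
the frequency of the first-order resonance, (\ref{new}) gives $h\ln^{3/2}(1/h)$. This exceeds both
values in (\ref{old}) by a factor that diverges as $h\to0$, and the exponent is the same for the
two types. As in the quantitative theory of \cite{SM}, we treat the part of the layer below the
separatrix.

Sec.~II defines the width and prepares the tools. Sec.~III gives rough estimates and states the
theorem. The lower bounds are proved in Sec.~IV and the upper bound in Sec.~V. Sec.~VI discusses
consequences and limitations, and Sec.~VII concludes.

\section{Basic ideas of the approach}

\subsection{The system and the width of the layer}

Let
\begin{equation}
H=H_0+hf(t)v(q),\qquad H_0=p^2/2+U(q),\label{H}
\end{equation}
where $U$ and $v$ are real analytic and $v$ is not constant. We consider a well $q_-<q<q_+$, with
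$U<E_s$ inside and $U(q_\pm)=E_s$. The end $q_-$ is a saddle, i.e.\ a nondegenerate maximum of
$U$. The end $q_+$ is either another saddle or an ordinary turning point. Subtracting a constant
from $v$, we take $v(q_-)=0$. Following \cite{SM}, the system is of {\it type I} if $q_+$ is a
saddle with $v(q_+)\ne0$, and of {\it type II} otherwise. The ac-driven pendulum is of type I. The
ac-driven Duffing oscillator and the pendulum with an oscillating suspension point are of type II.

Fix $0\le\omega_-<\omega_+$. A real periodic function $f$ is {\it admissible} if $|f|\le1$ and
all its harmonics lie in the band $\omega_-\le|\omega|\le\omega_+$. By Bernstein's inequality,
such functions are uniformly bounded in any fixed complex strip. Constants in $O$, $\lesssim$ and
$\asymp$ never depend on $h$, $f$ or the period, and $c$ denotes various small positive constants.

Take the section $q=q_0$, $p>0$ inside the well. Its coordinates are the time $t$, modulo the
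period of $f$, and the {\it depth} $\ve=E_s-H$. During one oscillation, $E_s-H_0$ differs from
$\ve$ by $O(h)$. Let $F$ be the return map for oscillations in the well with $\ve<\ve_*$, where
$\ve_*$ is a small constant. An {\it invariant curve} is a simple closed curve $\Gamma$ that goes
around the cylinder $(t,\ve)$ and satisfies $F\Gamma=\Gamma$. The width of the layer is
\begin{equation}
\Delta E=\inf_\Gamma\,\max_\Gamma\,\ve,
\end{equation}
with $\Delta E=\ve_*$ if there is no invariant curve. We denote by $W(h,T)$ the supremum of
$\Delta E$ over admissible $f$ with period at most $T$.

We use two classical theorems.

{\it Birkhoff's theorem} \cite{Herman,Mather91}. Let an exact area-preserving map of the cylinder
be a finite composition of monotone twist maps of the same sign. Then every invariant curve is a
Lipschitz graph, and an annulus containing no invariant curve is crossed by an orbit. Thus
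$\Delta E$ is the depth to which trajectories actually travel from the perturbed separatrix.

{\it Moser's theorem} \cite{Moser}. Let a map of an annulus be sufficiently close in $C^r$, with
$r$ large and fixed, to $(X,z)\mapsto(X+\varrho(z),z)$, where $\varrho'\neq0$. Suppose that every
closed curve near a circle $z={\rm const}$ meets its image. Then there is an invariant curve with
a parametrization $C^1$-close to that of a circle $z=z_1$, in which the map is the rotation by
$\varrho(z_1)$.

\subsection{The return map}

We need the separatrix map with errors that are uniform in the period and the waveform. Divide an
oscillation into {\it legs}. A leg begins and ends at $q_0$ and passes once near a saddle, so an
oscillation has one or two legs. The unperturbed period $P(\ve)$ and the duration of each leg have
the standard form $-A_1(\ve)\ln\ve+A_2(\ve)$, with $A_{1,2}$ analytic at $0$ and $A_1(0)>0$. We use
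\[
y=P(\ve)
\]
as a coordinate. Deeper orbits have smaller $y$, and $|P'|\asymp1/\ve$.

Let $Q(s)$ be the unperturbed orbit of period $y$ that starts on the section. Define the measure
$\mu_y$ by
\begin{equation}
\int f(t+s)\,\dd\mu_y(s)=-\int_0^y\dot f(t+s)v(Q)\,\dd s
=\int_0^yf(t+s)\,\dd v(Q)+v(q_0)[f(t)-f(t+y)].\label{mu}
\end{equation}
It has bounded total variation and decays exponentially away from the ends of the legs.

{\bf Lemma 1.} {\it Let $h$ be small and $f$ admissible.

(i) The form $F^*(\ve\,\dd t)-\ve\,\dd t$ is the differential of a function periodic in $t$. Every
invariant curve is a graph over $t$, and $F$ preserves the order of its points.

(ii) Let $(\bar t,\bar\ve)$ be a real point with $\bar\ve>0$, and let $\bar\ve^{1/3}\le a\le1$.
Suppose that $|f(t_i+s)|\lesssim a(1+|s|)$ for $|{\rm Im}\,s|\le1$, where the $t_i$ are the ends of
the legs of the unperturbed oscillation starting at this point. If $K=ah/\bar\ve$ is small enough,
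then $F$ is analytic in a complex neighbourhood of $(\bar t,\bar y)$ of fixed radius, and there
\begin{equation}
t'=t+y+O(K),\qquad y'=y+hP'(\ve)\int f(t+s)\,\dd\mu_y(s)+O(K^2).\label{map}
\end{equation}
The term containing the integral is $O(K)$.}

The choice $a=1$ always satisfies the condition on $f$.

{\it Proof.} We treat a leg as a boundary value problem, as in \cite{Shilnikov}. Let $Q_\tau(s)$,
$0\le s\le\tau$, be the unperturbed leg of duration $\tau$, and let $\ve^0(\tau)$ be its depth. Its
distance from the saddle in the phase plane is $O(\ee^{-\lambda\min(s,\tau-s)})$, where $\lambda$
is the saddle exponent. At $s=\tau/2$ this distance is $O(\sqrt{\ve^0})$.

The operator $\dd^2/\dd s^2+U''(Q_\tau)$ with zero boundary values has an inverse bounded in the
supremum norm, uniformly for large $\tau$. Suppose not, and centre approximate null functions at
their maxima. In the limit we get a nonzero bounded solution, either of $\xi''=\lambda^2\xi$ on the
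whole line, or of the variational equation on half of the separatrix with $\xi=0$ at the end. The
first does not exist. The second would be a multiple of the velocity, which does not vanish at $q_0$.

The implicit function theorem now gives a trajectory of (\ref{H}) with $q(t)=q(t+\tau)=q_0$, unique
in a fixed neighbourhood of $Q_\tau$. Every leg near the separatrix is of this form, since it
follows the separatrix into a small neighbourhood of the saddle and out again. To make $\tau$
complex, let time run along $t+s+\zeta\sigma(s-\tau/2)$, where $\sigma$ is a smooth step from $0$
to $1$. This changes the operator by $O(\zeta)$ and leaves a residual $O(\zeta\sqrt{\ve^0})$. The
solution is therefore analytic in $t,\zeta,h$ for $|{\rm Im}\,t|,|\zeta|,|h|\le c$. It differs from
$Q_\tau$ by $O(|h|+\sqrt{\ve^0})$ in $C^2$.

Expand the depths at the two ends in $h$, using $\dd(E_s-H_0)=hf\,\dd v$. Cauchy's estimate for the
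remainder gives
\begin{equation}
\begin{split}
\ve_{in}&=\ve^0(\tau)+hr-h\int_0^{\tau/2}f\,\dd v(Q_\tau)-hv(q_0)f(t)+O(h^2),\\
\ve_{out}&=\ve^0(\tau)+hr+h\int_{\tau/2}^{\tau}f\,\dd v(Q_\tau)-hv(q_0)f(t+\tau)+O(h^2).
\end{split}\label{leg}
\end{equation}
Here $r=-\partial_hH_0$ at the midpoint for $h=0$. It is $O(\sqrt{\ve^0})$, because the gradient of
$H_0$ is of that order there.

(i) The action of a leg is its generating function and is invariant under a common shift of both
ends by the period. This gives exactness. The derivative $\xi=\partial_\tau q$ solves the variational
equation with $\xi=0$ at the start and $\xi=-\dot q\ne0$ at the end. Hence $\dot\xi\ne0$ at the
start, and $\partial_\tau\ve_{in}=-\dot q\dot\xi$ never vanishes. By continuity from $h=0$ it is
negative. Each leg is thus a twist map, with the same sign. On an invariant curve the durations of
the legs lie in a compact range. We extend the generating functions outside this range, keeping the
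twist, and apply Birkhoff's theorem.

(ii) All terms of (\ref{leg}) after $\ve^0(\tau)$ are $O(ah)$ in the complex neighbourhood, since
$\tau\sqrt{\ve^0}\lesssim a$. By Rouch\'e's theorem, $\tau$ differs by $O(K)$ from its unperturbed
value at depth $\ve_{in}$. The term $hr$ cancels in $\ve_{out}-\ve_{in}$. Replacing $\tau$ by its
unperturbed value in this difference costs $O(ahK)=O(K^2\bar\ve)$, and also
$h^2\lesssim K^2\bar\ve$. Composing the legs and passing to $y$ gives (\ref{map}). \hfill$\square$

\subsection{Averaging over a finite time}

Both bounds rest on the fact that the effect of many kicks is governed by their partial sums.

{\bf Lemma 2.} {\it Fix $R$ and a convex real or complex domain $D$. Let $B_n$ be functions on $D$,
with $B_0=0$, such that the numbers $\beta_n=\sup_D(|B_n|+|B_n'|)$ satisfy
$\sum_{n\le RN}\beta_n^2\lesssim N\eta^2$. Suppose that, as long as $x_n\in D$ and
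$|z_n|\le2+\beta_n$,
\[
x_{n+1}=x_n+z_n/N,\qquad z_{n+1}=z_n+B_{n+1}(x_n)-B_n(x_n)
\]
up to errors $O(\eta_1(1+|z_n|)/N)$. Let $|z_0|\le1$, and let the points $x_0+nz_0/N$ stay in $D$
at a fixed distance from its boundary. If $\eta$ and $\eta_1$ are small, then for $n\le RN$
\begin{equation}
x_n=x_0+nz_0/N+O(\eta+\eta_1),\qquad z_n=z_0+B_n(x_n)+O(\eta|z_0|+\eta^2+\eta_1).\label{av}
\end{equation}}

{\it Proof.} Put $\zeta_n=z_n-B_n(x_n)$. Up to the error term,
$\zeta_{n+1}-\zeta_n=B_{n+1}(x_n)-B_{n+1}(x_{n+1})$. Therefore
\[
N|\zeta_{n+1}-\zeta_n|\lesssim(\beta_{n+1}+\eta_1)(|\zeta_n|+\beta_n)+\eta_1(1+\beta_{n+1}).
\]
By the Cauchy--Schwarz inequality, $\sum\beta_n\lesssim N\eta$ and
$\sum\beta_n\beta_{n+1}\lesssim N\eta^2$. Gronwall's inequality gives the second formula, and
summing the increments of $x_n$ gives the first. By induction on $n$, these estimates keep the orbit
in the required domain. \hfill$\square$

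\section{Rough estimates. Main result.}

The estimates that open this section are heuristic and are not used in the proofs.

At depth $\ve$, each oscillation changes $y$ by an amount of order $K=h/\ve$. A drive of period $T$
has about $T$ harmonics in the band, and by Parseval's identity they can all have amplitude
$T^{-1/2}$ at once. Each then produces a resonance of width $(KT^{-1/2})^{1/2}$ in $y$. Suppose
that these resonances are spread evenly over a unit interval of $y$. They overlap \cite{Chirikov}
when this width exceeds $1/T$, i.e.\ when
\begin{equation}
KT^{3/2}\gtrsim1,\qquad\mbox{or}\qquad\ve\lesssim hT^{3/2}.\label{rough}
\end{equation}
Only harmonics with frequencies of order one are involved. For them the values of $v$ at the
saddles are unimportant, so the type of the system drops out.

The same estimate can be made in the time domain. A chirp that lasts for $N$ kicks and passes
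through a resonance changes $y$ by $K\sqrt N$ times the cosine of a phase. It acts on neighbouring
orbits as a lens, with a focal length of $1/(K\sqrt N)$ steps. Orbits on an invariant curve cannot
overtake each other. Hence there is no such curve when the focal length is comparable to $N$ and the
chirp is surrounded by long enough pauses. This gives $KN^{3/2}\sim1$.

It may seem that a period $T\lesssim\ln(1/h)$ leaves room for only one kick. However, if
$P(\ve)=mT+\alpha$ with an integer $m$, successive kicks scan the waveform in steps of length
$\alpha$. For $\alpha\sim1$ we get $N\sim T$, and (\ref{rough}) follows again.

{\bf Theorem.} {\it Fix $A>0$. There are positive constants $c,C,T_0,h_0$, depending only on the
system, the band and $A$, such that for $h<h_0$ and $T_0\le T\le h^{-2/3}$:

(a) $W(h,T)\le CLhT^{3/2}$, where $L=1$ if the system is of type II or $\omega_->0$, and
$L=\ln^2T$ otherwise;

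(b) $W(h,T)\ge chT^{3/2}$ if $T\le A\ln(1/h)$;

(c) $W(h,T)\ge chT^{3/2}\big/\ln^{3/2}\!\big(2/(hT^{3/2})\big)$ in the whole range of $T$.}

Several ingredients of the proof are well known. Repeated passage through a resonance is a
classical source of chaos in cyclotron heating \cite{Rosenbluth,LL}. The time scale $K^{-2/3}$ is
that of resonance broadening in a field of many waves \cite{Dupree,BE}. Excluding invariant curves
by the ordering of their orbits is the converse KAM method \cite{Herman,Mather84,MP}. Passing to a
commuting pair of iterates is borrowed from renormalization theory \cite{MacKay}.

\section{Lower bounds: a train of chirps}

For a well with two saddles, the first leg lasts $\tau_1=\vartheta y+O(1)$, with a constant
$0<\vartheta<1$. We call an integer $m\ge0$ {\it allowed} if $m=0$ or
${\rm dist}(m\vartheta,\mathbb Z)\ge\frac12\min(\vartheta,1-\vartheta)$. The value $m=1$ is allowed,
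and so is at least one of any two consecutive integers. For a well with one saddle, every $m\ge0$ is
allowed.

{\bf Proposition.} {\it There are positive constants $\alpha_*,c_1,C_1$ with the following property.
Let $m$ be allowed, $C_1h\le\Delta\le c_1$, and
\begin{equation}
\alpha_\Delta\equiv P(\Delta)-mT\ge\alpha_*,\qquad\alpha_\Delta(\Delta/h)^{2/3}\le c_1T.\label{cond}
\end{equation}
Then $\Delta E\ge\Delta$ for some admissible $f$ of period $T$.}

We choose small constants $\rho$, $\eta$, $a$ in this order, put $\alpha_*=1/a$, and then choose
$c_1$ and $C_1$. In this section $o(1)$ denotes a quantity that is as small as we wish once $a$, and
then $c_1$, are small. Implied constants do not depend on $\eta$ or $a$. We subtract $mT$ from $t$
after each return, so that an unperturbed step has length $y-mT$.

\subsection{Construction of the drive}

Let $Q_\infty$ be the branch of the separatrix through the section, and let
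$M(\omega)=\int\ee^{\ii\omega s}\dd v(Q_\infty(s))$. This function is analytic and not identically
zero, so $M(\Omega)\ne0$ for some $\Omega\in(\omega_-,\omega_+)$. Let $\phi$ be a real even Schwartz
function whose Fourier transform is supported in the band and equals $1$ near $\pm\Omega$. A suitable
multiple $f_0$ of a translate of $\phi$ satisfies
\[
|f_0|\le1/4,\qquad\int f_0\,\dd v(Q_\infty)=4c_0>0 .
\]

Introduce the levels $y_j=P(c_0h)-j\rho$, $j=0,\dots,J$, where $J$ is the last index with
$y_j\ge P(\Delta)$. Let $\ve_j$ be the corresponding depths, and put
\begin{equation}
\alpha_j=y_j-mT,\qquad K_j=ah/\ve_j,\qquad N_j=(\eta/K_j)^{2/3}.
\end{equation}
All the $N_j$ are large, since $N_j\ge(\eta c_0/a)^{2/3}$. The $j$th chirp is
\begin{equation}
g_j(t)=a\chi(\xi)\cos\!\Big(\frac{2\pi l_jt}{\alpha_j}+\frac{N_j\xi^2}{2}\Big),\qquad
\xi=\frac{t}{\alpha_jN_j}.\label{chirp}
\end{equation}
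Here $\chi$ is a smooth bump supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. The
integer $l_j$ is one of the two nearest to $\Omega\alpha_j/2\pi$ and is specified below.

Starting from $t=0$, lay out consecutive {\it windows} of lengths $8\eta^{-2}\alpha_jN_j$, with
centres $s_j$. The $N_j$ grow geometrically, and $\alpha_j\le\alpha_\Delta+(J+1-j)\rho$. The total
length is therefore at most $C(\eta,a)\alpha_\Delta(\Delta/h)^{2/3}$, which is $o(1)T$ by
(\ref{cond}). We define $f$ as the sum of all translates, by multiples of $T$, of
\begin{equation}
f_0(t)+\sum_{j=0}^J(\phi*g_j)(t-s_j).\label{drive}
\end{equation}
This function is admissible.

If $m\ge1$ and there are two legs, an oscillation that starts in a window ends its first leg at a
distance $\gtrsim T$ from all windows, modulo $T$. This is the purpose of the condition on $m$. It
follows that Lemma 1(ii) holds with our small $a$ at all points of the windows with
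$t\ge\alpha_*/2$ and $h\lesssim\ve\lesssim\Delta$. Indeed, the chirps are $O(a)$, and the ends of
the legs are at a distance $\gtrsim1/a$ from the pulses $f_0$.

Define $\tilde\mu_y=\mu_y$ for $m=0$. For $m\ge1$, let $\tilde\mu_y$ consist of the parts of $\mu_y$
on the first and the last half-leg, the latter shifted by $-mT$. In the central half of the $j$th
window, and for $|y-y_j|\le3\rho$, the decay of $\phi$ and $\mu_y$ gives
\begin{equation}
\int f(t+s)\,\dd\mu_y=\int(\phi*g_j)(t-s_j+s)\,\dd\tilde\mu_y+O(N_j^{-10}).\label{local}
\end{equation}
At the resonant frequency $\omega=2\pi l_j/(y-mT)=\Omega+o(1)$ we have
\begin{equation}
\Big|\int\ee^{\ii\omega s}\dd\tilde\mu_y(s)\Big|\gtrsim1.\label{nonzero}
\end{equation}
To see this, note that the two point masses in (\ref{mu}) cancel at this frequency, while the first
and the last half-leg together give $M(\Omega)+o(1)$. There is no other term unless $m=0$ and there
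are two saddles. In that case the second branch of the separatrix adds
$\ee^{\ii\omega\tau_1}M_1+o(1)$, with a constant $M_1$. Raising $l_j$ by one changes $\omega\tau_1$
by $2\pi\vartheta+o(1)$, so the sum is bounded away from zero at $y=y_j$ for one of the two choices
of $l_j$. We make that choice. The phase $\omega\tau_1$ varies only by $O(\rho)$ over our range of
$y$, and (\ref{nonzero}) follows.

Assume from now on that there is an invariant curve $\Gamma$ on which $\ve<\Delta$.

\subsection{Passage through one chirp}

{\bf Lemma 3.} {\it The curve $\Gamma$ has no point $(\bar t,\bar y)$ with
$|\bar t-s_j+3\alpha_jN_j|\le\alpha_j$ and $|\bar y-y_j|\le2\rho$.}

{\it Proof.} Suppose that it has. Put $s_j=0$, $\alpha=\bar y-mT$, and drop the index of $K$, $N$
and $g$. Let
\[
G(t)=hP'(\bar\ve)\int(\phi*g)(t+s)\,\dd\tilde\mu_{\bar y}(s).
\]
By (\ref{map}), (\ref{local}) and Cauchy's estimate in $y$, the map in the central half of the
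window is
\begin{equation}
t'=t+y-mT+O(K),\qquad y'=y+G(t)+O(K^2+K|y-\bar y|).\label{lens}
\end{equation}
Write $t_n=\bar t+n\alpha+x_n$ and $y_n=\bar y+z_n/N$. Then (\ref{lens}) has the form required in
Lemma 2, with $\eta_1=KN=\eta N^{-1/2}=o(1)$ and
\[
B_n(x)=N\sum_{i=0}^{n-1}G(\bar t+i\alpha+x).
\]

Along any progression of step $\alpha$, the chirp $g$ has $O(N)$ nonzero terms, and the second
derivative of its phase is $\asymp1/N$. Van der Corput's second derivative test \cite{GK} bounds a
sum of $O(N)$ exponentials with such a phase by $O(\sqrt N)$. By partial summation, all partial sums
of $g$ are $O(a\sqrt N)$. Both $G$ and $G'$ are superpositions of translates of $g$ with total weight
$O(K/a)$. Hence $\beta_n\lesssim KN^{3/2}=\eta$.

After $n_1=\lceil6N\rceil$ steps the chirp has been passed, and $B_{n_1}$ equals the sum over all
integers $i$ up to $o(1)$. Poisson's formula expresses this sum through the Fourier transform of $G$
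at the frequencies $2\pi l/\alpha$. The transform of $g$ at these frequencies is built from
\[
\frac{a\alpha_jN}{2}\int\chi(\xi)\exp\{\ii N[\xi^2/2-2\pi(l\alpha_j/\alpha-l_j)\xi]\}\,\dd\xi
\]
and its complex conjugate with $l\to-l$. For $l=l_j$ there is a stationary point $\xi=O(\rho)$, and
the integral has modulus $\sqrt{2\pi/N}(1+o(1))$. For $l\ne l_j$ there is none, and the integral is
$O(N^{-2}|l-l_j|^{-2})$. Together with (\ref{nonzero}), this gives, for bounded $x$,
\begin{equation}
B_{n_1}(x)=\eta{\cal A}\cos(\omega x+\psi)+o(1),\qquad{\cal A}\asymp1,\quad\omega=\Omega+o(1).
\label{kick}
\end{equation}

Write $\Gamma$ as $z=Z(x)$ for $0\le x\le4\pi/\Omega$, so that $Z(0)=0$. If $|Z(x)|\le1$, Lemma 2
shows that after $n_1$ steps the point $(x,Z(x))$ arrives at
\begin{equation}
x^+=x+6Z+O(\eta),\qquad Z^+=Z+B_{n_1}(x^+)+O(\eta|Z|+\eta^2).\label{out}
\end{equation}
Follow the orbit also for $\lfloor\eta^{-2}N\rfloor$ steps before and after this passage. Backward
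steps are obtained by inverting (\ref{lens}). On these stretches $G=O(N^{-10})$, so $z$ changes by
$o(1)$, while $x$ changes by $\mp\eta^{-2}z+o(1)$. By Lemma 1(i) the orbits keep their order. For any
two such points $x_1<x_2$ we conclude that
\begin{equation}
Z(x_2)-Z(x_1)\le C\eta^2,\qquad Z^+(x_2)-Z^+(x_1)\ge-C\eta^2.\label{order}
\end{equation}

Take $x_1=0$. Since $Z^+=Z+O(\eta)$, we find that $|Z(x)|\le1$ implies $Z(x)=O(\eta)$. By
continuity, $Z=O(\eta)$ on the whole interval. Equations (\ref{kick}) and (\ref{out}) then give
\[
Z^+(x)=Z(x)+\eta{\cal A}\cos(\omega x+\psi)+O(\eta^2).
\]
Choose $x_1<x_2$ at which the cosine equals $1$ and $-1$ respectively. Then (\ref{order}) requires
$2\eta{\cal A}=O(\eta^2)$, which is false for small $\eta$. \hfill$\square$

\subsection{Passage through the whole train}

Follow the orbit on $\Gamma$ that crosses the section at $t=0$. Equate the two expressions
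(\ref{leg}) for the depth at this crossing. The unperturbed depths $\ve^0_-$ and $\ve^0_+$ of the
legs before and after it satisfy
\[
\ve^0_+-\ve^0_-=h(4c_0+o(1)).
\]
Since $\ve^0_->0$, we have $3c_0h\le\ve_+^0\le2\Delta$. The remaining ends of legs in this
oscillation are far from the pulses $f_0$, so (\ref{leg}) changes the depth there only by $o(1)h$.
The orbit therefore returns to the section with $y\le y_0$, at a time
$\alpha_*/2\le t\le\alpha_0+O(1)$ near the start of window $0$.

Suppose that the orbit enters window $j$ with $y\le y_j$. While $y\le y_j+\rho$, each step changes
$y$ by $O(K_j)$. The length of a step lies between $\alpha_*-1$ and $\alpha_j+1$, because
$\ve<\Delta$. Steps with $y\ge y_j-3\rho$ are longer than $\alpha_j/2$, so the window contains
$O(\eta^{-2}N_j)$ of them. Together they change $y$ by $O(\eta^{-2}N_jK_j)=o(1)$.

Hence $y\le y_j+o(1)$ throughout the window. The orbit lands in the time interval of Lemma 3, and
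there it must have $y<y_j-2\rho$. By the same count of steps, it leaves the window with
$y<y_j-\rho=y_{j+1}$. By induction it reaches $y<y_J-\rho<P(\Delta)$, i.e.\ $\ve>\Delta$. This
contradiction proves the Proposition. \hfill$\square$

\subsection{Choice of the period}

To prove (b), take $\Delta=chT^{3/2}$, so that $P(\Delta)\asymp\ln(1/h)$. Use the period
\begin{equation}
T'=\frac{P(\Delta)-\alpha_*}{m},\label{tune}
\end{equation}
where $m$ is the least allowed positive integer for which $T'\le T$. Then $m\le P(\Delta)/T+2$, so
$T'\gtrsim T$ with a constant depending on $A$. Also $\alpha_\Delta=\alpha_*$. The Proposition applies
with period $T'$ if $c$ is small, $T_0$ is large and $h_0$ is small.

To prove (c), let $L_1=\ln(2/(hT^{3/2}))$, and take $m=0$ and $\Delta=ch(T/L_1)^{3/2}$. Then
$P(\Delta)\lesssim L_1\ln(1/c)$, so (\ref{cond}) holds for small $c$. The condition $\Delta\ge C_1h$
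holds when $T$ exceeds a large constant times $\ln(1/h)$. For smaller $T$, (c) follows from (b).

\section{Upper bound for an arbitrary waveform}

A function with period at most $T$ also has a period in $(T/2,T]$, so we may assume that $f$ has
period $T$. Let $\omega_k=2\pi k/T$. For a small constant $\eta$, put
\begin{equation}
\bar\ve=LhT^{3/2}/\eta,\qquad K=h/\bar\ve,\qquad\mbox{so that}\quad KT^{3/2}L=\eta.\label{K}
\end{equation}
We shall find an invariant curve at a depth $\asymp\bar\ve$. We may assume $\bar\ve\le c\ve_*$, since
otherwise (a) is trivial.

The points $lT/k$ with $0<k\le\sqrt T$ are at least $1$ apart. Hence some $y_*$ within distance $1$
of $P(\bar\ve)$ is at a distance at least $\frac12$ from all of them. In the complex disc
$|y-y_*|\le c$ we then have
\begin{equation}
|\ee^{\ii\omega_ky}-1|\gtrsim|\omega_k|,\qquad0<|k|\le\sqrt T.\label{gap}
\end{equation}

Write the second equation of (\ref{map}), with $a=1$, as $y'=y+Kb(t,y)+O(K^2)$. The function $b$ is
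bounded and has zero mean in $t$. Split it by smooth dyadic frequency filters:
\[
b=b_{lo}+\sum_jb_j .
\]
Here $b_{lo}$ contains only harmonics with $|k|\le\sqrt T$, and $b_j$ contains frequencies
$|\omega|\asymp\nu_j=2^{-j}\omega_+\gtrsim T^{-1/2}$. The filters have bounded $L^1$ kernels, so
$b_{lo}$ is bounded and $|b_j|\lesssim a_j$, where
\begin{equation}
a_j=1\quad\mbox{(type I)},\qquad a_j=\nu_j\quad\mbox{(type II)}.
\end{equation}
The gain for type II comes from the form of (\ref{mu}) containing $\dot f$, because
$\int|v(Q)|\,|\dd s|=O(1)$ when $v$ vanishes at the saddles. Since $b_j$ is confined to its frequency
band, its $r$th periodic primitive in $t$ is $O(a_j\nu_j^{-r})$ in any strip
$|{\rm Im}\,t|\lesssim1/\nu_j$.

\subsection{Removal of the slowest harmonics}

Define $w$ and $u$, with zero mean, by
\[
w(t+y,y)-w(t,y)=b_{lo}(t,y),\qquad u(t+y,y)-u(t,y)=w(t,y).
\]
By (\ref{gap}), Parseval's identity and the Cauchy--Schwarz inequality, $w=O(T)$ and $u=O(T^2)$ for
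$|{\rm Im}\,t|\le\sqrt T$. On a smaller domain, Cauchy's estimates give $w_t=O(\sqrt T)$,
$w_y,u_t=O(T)$ and $u_y=O(T^2)$. Introduce the coordinates
\begin{equation}
\theta=t-Ku(t,y),\qquad\alpha=y-Kw(t,y).
\end{equation}
In the variables $(t/\sqrt T,y)$ this change is $O(\eta)$-close to the identity. It therefore has an
analytic inverse for $|{\rm Im}\,\theta|\le c\sqrt T$, $|\alpha-y_*|\le c$. Writing
$t=\hat t(\theta,\alpha)$, we have
\begin{equation}
\hat t_\theta=1+O(KT),\qquad\hat t_\alpha=O(KT^2),\qquad y=\alpha+O(KT).\label{jac}
\end{equation}

The shear $(t,y)\mapsto(t+y,y)$ becomes exactly
$(\theta,\alpha)\mapsto(\theta+\alpha,\alpha-Kb_{lo})$. With (\ref{jac}), this implies
\begin{equation}
\hat t(\theta+\alpha,\alpha)=\hat t(\theta,\alpha)+\alpha+O(KT).\label{step}
\end{equation}
The map $F$ differs from the shear by $(O(K),Kb+O(K^2))$. Hence, for $|{\rm Im}\,\theta|\le c$ and
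$|{\rm Im}\,\alpha|\le c/\sqrt T$,
\begin{equation}
\theta'=\theta+\alpha+O(K+K^2T^2),\qquad\alpha'=\alpha+KG(\theta,\alpha)+O(K^2T),\label{new-map}
\end{equation}
where
\[
G=\sum_jG_j,\qquad G_j=b_j(\hat t(\theta,\alpha),\alpha)\,\hat t_\theta(\theta,\alpha).
\]
In $G$ we have replaced $y$ by $\alpha$ and inserted the factor $\hat t_\theta$. By (\ref{jac}), both
changes are absorbed in the error. Each $G_j$ is now the $\theta$-derivative of a periodic function
of size $O(a_j/\nu_j)$.

\subsection{Mean square of the sums of kicks}

For real $\alpha$, let $G_{jk}(\alpha)$ be the Fourier coefficients of $G_j$, let
$d_k={\rm dist}(\omega_k\alpha,2\pi\mathbb Z)$, and put
\[
Y_j(\alpha,N)=\sum_k|G_{jk}|^2\cosh\omega_k\,\min(N^2,d_k^{-2}).
\]
This quantity controls the mean square of a sum of $O(N)$ successive kicks. Let $I$ be a real
interval of small fixed length around $y_*$.

{\bf Lemma 4.} {\it For $1\le N\le T$,}
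\begin{equation}
\int_IY_j(\alpha,N)\,\dd\alpha\lesssim a_j^2N\Big[\frac1{\nu_j}+\frac{N}{(\nu_j\sqrt T)^3}\Big].
\label{var}
\end{equation}

{\it Proof.} Let $\chi(\alpha)\ge0$ be a smooth cutoff equal to $1$ on $I$, and put
\[
{\cal C}(n)=\int\chi\sum_k|G_{jk}|^2\cosh\omega_k\,\ee^{\ii n\omega_k\alpha}\,\dd\alpha .
\]
The sum is the average of $G_j(\theta,\alpha)G_j(\theta+n\alpha\pm\ii,\alpha)$ over $\theta$ and the
two signs. Use $t=\hat t(\theta,\alpha)$ in place of $\theta$. Then ${\cal C}(n)$ is the average,
over $t$ and the signs, of
\begin{equation}
\int\chi(\alpha)\,b_j(t,\alpha)\,\hat t_\theta(\theta+n\alpha\pm\ii,\alpha)\,
b_j(t_n,\alpha)\,\dd\alpha,\qquad t_n=\hat t(\theta+n\alpha\pm\ii,\alpha).\label{corr}
\end{equation}

Let $1\le n\le T$ and fix $t$. The function $t_n$ and the two middle factors in (\ref{corr}) are
analytic in $\alpha$ on discs of radius $r_n=c\min(1,\sqrt T/n)$, and those factors are bounded there.
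Summing (\ref{step}) gives $t_n=t+n\alpha\pm\ii+O(nKT)$ on the same discs. Since
$KT/r_n\lesssim\eta$, Cauchy's estimate yields $\partial_\alpha t_n=n(1+O(\eta))$ on discs of half
the radius.

Integrate (\ref{corr}) by parts, replacing the last factor by its primitive in $t_n$. Each
integration gains a factor $O(1/(\nu_jnr_n))$. Three of them give
\[
|{\cal C}(n)|\lesssim a_j^2\min\{1,[\nu_j\min(n,\sqrt T)]^{-3}\}.
\]
Hence $\sum_{|n|<N}|{\cal C}(n)|$ is at most a constant times $a_j^2$ times the bracket in
(\ref{var}). Finally, the kernels
\[
\Phi_n(\varphi)=\frac{\sin^2(n\varphi/2)}{\sin^2(\varphi/2)}=\sum_{|i|<n}(n-|i|)\ee^{\ii i\varphi}
\]
satisfy $N^{-1}\sum_{n\le N}\Phi_n(\omega_k\alpha)\asymp\min(N^2,d_k^{-2})$. This gives (\ref{var}).
\hfill$\square$

\subsection{Choice of the rotation number}

We claim that, for a fixed small $\gamma$, some $\bar\alpha\in I$ has the two properties
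\begin{gather}
|n\bar\alpha-lT|>\gamma\quad\mbox{for all integers $l$ and }1\le n\le\gamma T,\label{lattice}\\
\sum_jY_j(\bar\alpha,T)^{1/2}\lesssim L\sqrt T.\label{good}
\end{gather}

Distinct points $lT/n$ with $n\le2N$ are at least $T/4N^2$ apart, so $O(1+N^2/T)$ of them lie near
$I$. The values $N\le n\le2N$ therefore violate (\ref{lattice}) on a set of measure
$O(\gamma/N+\gamma N/T)$. The sum over dyadic $N$ is $O(\gamma)$. It remains to bound the integral of
the left side of (\ref{good}) over most of $I$, and then to use Markov's inequality.

{\bf Type II.} Take $N=T$ and $a_j=\nu_j$ in (\ref{var}). The right side is
$T[\nu_j+(\nu_j\sqrt T)^{-1}]$. The square roots of these numbers have the sum $O(\sqrt T)$, as
required.

{\bf Type I with $\omega_->0$.} Only a bounded number of the $b_j$ are nonzero, and they have
$\nu_j\asymp1$. Again (\ref{var}) with $N=T$ suffices.

{\bf Type I with $\omega_-=0$.} Discard also the $\alpha$ for which $d_k<\gamma/(k\ln T)$ for some
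$\sqrt T<k\le T^2$. By the same count of fractions, each dyadic range of $k$ removes a measure
$O(\gamma/\ln T)$, so the total is $O(\gamma)$. For the remaining $\alpha$, split $Y_j(\alpha,T)$
into three parts at $\sqrt T$ and at $k_j=C_2T\nu_j\ln T$, where $C_2$ is a large constant.

The terms with $|k|\le\sqrt T$ give $O(\nu_j^{-2})$, by (\ref{gap}) and the bound on the primitive of
$G_j$. The terms with $|k|>k_j$ give $O(1)$, because $G_j$ is bounded for
$|{\rm Im}\,\theta|\le1+c/\nu_j$. The remaining terms are bounded by $Y_j(\alpha,N)$ with
$N=\min(T,k_j\ln T/\gamma)$. By (\ref{var}), their integral is
\[
O\big(T\ln^2T+T\ln^4T/(\nu_j\sqrt T)\big).
\]
Taking square roots and summing over the $O(\ln T)$ values of $j$ gives $O(\sqrt T\ln^2T)$. This
proves the claim.

\subsection{Construction of an invariant curve}

The vectors ${\bf e}=(\kappa,\delta)=(n/T,\,n\bar\alpha-lT)$, with integer $n$ and $l$, form a lattice
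whose cell has unit area. By (\ref{lattice}) it has no short vectors, so it has a basis
${\bf e}_1,{\bf e}_2$ of bounded length. We may assume $|\delta_1|\gtrsim1$. Let $R$ be a constant
much larger than these lengths. From now on implied constants may depend on $R$, and $\eta$ is chosen
after $R$.

{\bf 1. Nearly integrable iterates.} Put $\theta_n=\bar\theta+n\bar\alpha+x_n$,
$\alpha_n=\bar\alpha+z_n/T$, and
\[
B_n(x)=KT\sum_{i=0}^{n-1}G(\bar\theta+i\bar\alpha+x,\bar\alpha).
\]
We have $\partial_\alpha G=O(1+KT^2)$. Hence, for $|z_n|\le c\sqrt T$, the map (\ref{new-map}) has the
form required in Lemma 2, with $N=T$ and $\eta_1=\eta$.

Let $n\le RT$ and $|{\rm Im}\,x|\le\frac12$. By Parseval's identity and (\ref{good}), the average of
$|B_n(x)|^2$ over $\bar\theta$ is $O(K^2T^3L^2)=O(\eta^2)$. By Cauchy's formula, the same is true of
$\beta_n^2$ for the domain $D=\{|{\rm Re}\,x|<4R,\ |{\rm Im}\,x|<c\}$. There are only $O(1)$ lattice
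vectors with $|{\bf e}|\le R$. We can therefore fix $\bar\theta$ so that
$\sum_{n\le RT}\beta_n^2\lesssim T\eta^2$, and so that $\beta_n\lesssim\eta$ for the positive $n$
belonging to these vectors. In particular $\beta_n\lesssim\eta\sqrt T$ for all $n\le RT$, and Lemma 2
applies.

Let $F_{\bf e}$ be $F^n$ followed by the shift of $\theta$ by $-lT$. For $|{\bf e}|\le R$,
(\ref{av}) gives
\begin{equation}
F_{\bf e}(x,z)=(x+\delta+\kappa z,\;z)+O(\eta),\qquad|x|\le R,\quad|z|\le c/R.\label{pair}
\end{equation}
Negative $n$ are obtained by inversion. The estimate holds in a complex neighbourhood, and hence in
any fixed $C^r$ norm. These maps commute wherever the compositions are defined.

{\bf 2. Reduction to Moser's theorem.} Write $F_i=F_{{\bf e}_i}$, and use
$X=x/(\delta_1+\kappa_1z)$ in place of $x$. Then $F_1$ is $O(\eta)$-close to the unit translation
${\cal T}$ in $X$. The map $F_2$ is $O(\eta)$-close to the twist map with
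\[
\varrho(z)=\frac{\delta_2+\kappa_2z}{\delta_1+\kappa_1z},\qquad
|\varrho'(z)|=(\delta_1+\kappa_1z)^{-2}\asymp1 .
\]
Let $\Xi$ interpolate smoothly between the identity near $X=0$ and $F_1{\cal T}^{-1}$ near $X=1$.
Extend it by the rule $\Xi{\cal T}=F_1\Xi$. Then $\Xi$ is $O(\eta)$-close to the identity, and
$\Xi^{-1}F_2\Xi$ commutes with ${\cal T}$. It thus defines a map of an annulus that is
$O(\eta)$-close to the twist map.

We check the intersection property. By Lemma 1(i),
$F_i^*(\ve\,\dd t)=\ve\,\dd t+\dd S_i$, where $S_i$ is the sum of one periodic function along the
orbit. Consequently
\[
S_1\circ F_2+S_2=S_2\circ F_1+S_1 .
\]
Lift a closed curve of the annulus to an arc from a point to its image under $F_1$. By Stokes'
theorem, the signed area between the curve and its image under $F_2$ is the difference of the two
sides of this identity. It is zero, so the curve meets its image.

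The functions $\varrho$ belong to a compact family, so Moser's theorem applies for a fixed small
$\eta$. In the variables $(x,z)$ it gives an arc $\Gamma_0(s)$, $C^1$-close to $(s,z_1)$, with
$F_i\Gamma_0(s)=\Gamma_0(s+\delta_i+\kappa_iz_1)$. Put $\alpha_1=\bar\alpha+z_1/T$. Composing these
relations, we obtain
\begin{equation}
F_{\bf e}\Gamma_0(s)=\Gamma_0(s+n\alpha_1-lT)\qquad\mbox{for}\quad|s|,|{\bf e}|\le cR,\label{arc}
\end{equation}
with $c$ independent of $R$.

{\bf 3. The closed curve.} Since the lattice has a bounded basis, there is a constant $R_1\ll R$ such
that every real number can be written as $s+n\alpha_1-lT$, with $|s|<R_1$ and $0\le n\le2R_1T$. In
the coordinates $(\theta,\alpha)$, define
\[
\Gamma(s+n\alpha_1-lT)=F^n\Gamma_0(s)-(lT,0).
\]
Two representations of the same number differ by a lattice vector of length $O(R_1)$, so the
definition is consistent by (\ref{arc}). The same remains true if $n$ is raised by one. Hence
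$\Gamma(s+T)=\Gamma(s)+(T,0)$ and $F\Gamma(s)=\Gamma(s+\alpha_1)$. By (\ref{av}) and Cauchy's
estimate, $\theta$ increases strictly along $\Gamma$. Thus $\Gamma$ is an invariant curve. On it
$y=P(\bar\ve)+O(1)$, so $\Delta E\lesssim\bar\ve$. With (\ref{K}), this proves (a) and completes the
proof of the Theorem. \hfill$\square$

\section{Discussion}

We comment on the relation to the resonance peaks, the onset of global chaos, the nature of the
transport, and what remains open.

\begin{itemize}

\item[1.] The Theorem does not contradict (\ref{old}), which concerns a fixed waveform. The drive
(\ref{drive}) depends on $h$, as does the optimal frequency in \cite{SM}. For $T=A\ln(1/h)$ with
large $A$, we have $m=1$ in (\ref{tune}). The fundamental frequency is then asymptotically that of
the first peak of the ac-driven pendulum or Duffing oscillator. The gain, a factor of order
$\ln^{1/2}(1/h)$ for type I and $\ln^{3/2}(1/h)$ for type II, comes from the waveform alone. It can
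be obtained within any fixed band, however narrow.

\item[2.] At $T=h^{-2/3}$, part (c) gives a layer whose depth does not vanish as $h\to0$. Part (a)
shows that the depth does vanish whenever $LhT^{3/2}\to0$. So the least amplitude at which a drive of
period at most $T$ can remove all invariant curves down to a fixed small depth is
\begin{equation}
h_{cr}\asymp T^{-3/2}.
\end{equation}
For type I with $\omega_-=0$, this holds up to a factor $\ln^2T$.

\item[3.] The energy changes by at most $O(hT)$ during one period. A trajectory therefore needs at
least of order $T^{1/2}$ periods to cross the layer in (b). The mechanism thus differs from
autoresonance \cite{FF}, in which a single sweep carries a phase-locked particle over the whole
range. Our argument gives no upper bound on the crossing time.

\item[4.] We have determined orders of magnitude, not numerical coefficients, and we do not claim
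that (\ref{drive}) outperforms a harmonic drive at any particular $h$. We do not know whether the
factor $\ln^2T$ is necessary. For $\ln(1/h)\ll T\ll h^{-2/3}$, the bounds (a) and (c) differ by a
further factor of at most $O(\ln^{3/2}(1/h))$. The part of the layer above the separatrix has not
been treated.

\end{itemize}

\section{Conclusions}

We have maximized the width of the separatrix chaotic layer over both the frequency and the waveform
of a periodic drive of given amplitude. A train of chirps removes all invariant curves down to a depth
of order $hT^{3/2}$ when $T\lesssim\ln(1/h)$. No admissible waveform does better, apart from a
possible factor $\ln^2T$ in one case, because for most rotation numbers the kicks add up only as the
square root of their number.

In the range from logarithmically small to moderate frequencies, the absolute maximum of the width is
therefore of order $h\ln^{3/2}(1/h)$, with the same proviso. It is asymptotically larger than the
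resonance peaks, and its exponent does not depend on the type of the system. The same estimates give
the amplitude, of order $T^{-3/2}$, needed to spread the layer over a finite part of the well.

\end{document}
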